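\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ebb}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\aphi}{\mathbf{a}_\phi}
\renewcommand{\Re}{\mathtt{Re}}

\title{Moments of exponential functionals of subordinators on a deterministic horizon -- a short proof of the series expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the series expansion, due to Barker and Savov and to Palmowski, Sariev and Savov, for the complex moments of the exponential functional of a subordinator up to a fixed time. The proof expands the classical product for the infinite-horizon moments in partial fractions and bounds the residues by H\"older's inequality. It covers the whole range of exponents treated by Palmowski, Sariev and Savov, including those with negative real part. Of their three assumptions it uses only one, namely that the Laplace exponent is unbounded, and we show that this assumption is necessary.
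\end{abstract}

\section{Introduction and background}

Let $\xi=(\xi_t)_{t\geq0}$ be a subordinator, possibly killed, with Laplace exponent $\phi$. Its exponential functionals are the random variables
\[
I_\phi(t):=\int_0^t e^{-\xi_s}\,ds,\qquad t\in(0,\infty].
\]
The moments of $I_\phi:=I_\phi(\infty)$ are given by a product of the same type as Gauss's product for the gamma function, see \cite{HY,PS} and the surveys \cite{BY,MS}. For finite $t$, the positive integer moments were computed by Salminen and Vostrikova \cite{SV}. Barker and Savov \cite[Theorem 2.14]{BS} found an expansion of $\mathbb{E}[I^z_\phi(t)]$, $\Re(z)>0$, in the exponentials $e^{-\phi(k)t}$, under a condition on the lower Matuszewska index of $\phi'$. The main theorem of Palmowski, Sariev and Savov \cite[Theorem 2.10]{PSS} extends this expansion to exponents with negative real part, under the weaker conditions
\begin{equation}\label{eq:old}
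\limsup_{x\to\infty}\frac{\phi'(x)}{\phi'(2x)}<\infty,\qquad
\lim_{x\to\infty}x^2\phi'(x)=\infty,\qquad \phi(\infty)=\infty.
\end{equation}
Their proof, the only one known to us, relies on an infinite convolution formula for the moments, on its conversion into a series, and on a Stirling formula for Bernstein-gamma functions, all from \cite{BS}. It then controls the coefficients of the series through seven lemmas.

The aim of this paper is to prove the theorem without these tools. We start from the infinite-horizon formula and need one elementary estimate, Lemma \ref{lem:res}. The reason behind it is that the difference quotient $(\phi(w)-\phi(k))/(w-k)$ is the Laplace transform of a positive measure. After H\"older's inequality is applied to it, the products that cause the difficulty in \cite{BS,PSS} telescope. The first two conditions in \eqref{eq:old} are never used.

Section \ref{sec:main} fixes the notation, states the results and compares them with earlier work. The proofs are in Section \ref{sec:proofs}.

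\section{Main results}\label{sec:main}

\subsection{Notation and preliminary facts}

Throughout, $a=\Re(z)$ and empty products equal $1$. A killed subordinator takes the value $\infty$ after its killing time. The Laplace exponent is defined by $\mathbb{E}[e^{-z\xi_t}]=e^{-t\phi(z)}$, $\Re(z)>0$, and is a Bernstein function, that is,
\begin{equation}\label{eq:Bern}
\phi(z)=\phi(0)+dz+\int_0^\infty(1-e^{-zy})\,\mu(dy),
\end{equation}
with $\phi(0),d\geq0$ and $\int_0^\infty\min\{y,1\}\mu(dy)<\infty$. We only consider non-constant $\phi$. Then $\phi$ is positive, strictly increasing and concave on $(0,\infty)$. In particular, $\phi(n+1)\leq2\phi(n)$ for $n\geq1$, and
\begin{equation}\label{eq:sum}
\sum_{k\geq2}\frac{\phi'(k)}{\phi(k)^{1+\varepsilon}}\leq\int_1^\infty\frac{\phi'(x)}{\phi(x)^{1+\varepsilon}}\,dx<\infty,\qquad\varepsilon>0.
\end{equation}
Let $\aphi\in[-\infty,0]$ be the infimum of those $u\leq0$ for which $\phi$ extends holomorphically to $\Re(z)>u$.

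The Bernstein-gamma function $W_\phi$ is the solution of $W_\phi(z+1)=\phi(z)W_\phi(z)$, $W_\phi(1)=1$, among Mellin transforms of positive random variables. We write
\[
M_\phi(z):=\frac{\Gamma(z+1)}{W_\phi(z+1)}.
\]
We quote two classical facts. The first is the infinite-horizon formula
\begin{equation}\label{eq:Gauss}
\Ebb{I_\phi^z}=M_\phi(z)=\Gamma(z+1)\lim_{n\to\infty}\phi(n)^{-z}\prod_{j=1}^n\frac{\phi(z+j)}{\phi(j)},\qquad\Re(z)>0,
\end{equation}
valid with or without killing. The first equality is contained in \cite[Theorem 2.4]{PS}, and the second is the Weierstrass product for $W_\phi$ in \cite[Section 2.1]{PS}, written as a limit. For real $z$, formula \eqref{eq:Gauss} follows from the Bohr--Mollerup argument, see \cite[Section 2.3]{HY}. The recurrence
\begin{equation}\label{eq:recM}
zM_\phi(z-1)=\phi(z)M_\phi(z)
\end{equation}
continues $M_\phi$ holomorphically to $\Re(z)>-1+\aphi\ind{\phi(0)=0}$, since $\phi(z)/z$ is holomorphic on $\Re(z)>\aphi\ind{\phi(0)=0}$.

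The second fact is Landau's theorem: if the Laplace transform of a positive measure on $[0,\infty)$ has a finite abscissa of convergence, then this abscissa is a singular point of the transform \cite[Chapter II, Theorem 5b]{Widder}. Applied to the law of $\ln(t/X)$, it reads as follows.
\begin{itemize}
\item[(L)] Let $X$ be a random variable with values in $(0,t]$, where $t<\infty$. Suppose that $z\mapsto\mathbb{E}[X^z]$ extends holomorphically from $\Re(z)>0$ to a larger half-plane $\Re(z)>\sigma$. Then, on that half-plane, $X^z$ is integrable and $\mathbb{E}[X^z]$ equals the extension.
\end{itemize}

\subsection{The series expansion for the moments}

For $k\geq1$, the function $\phi_{(k)}(z):=\phi(k+z)-\phi(k)$ is a Bernstein function that vanishes at $0$ and is holomorphic on $\Re(z)>\aphi$. Hence the coefficients
\begin{equation}\label{eq:c}
c_k(z):=\frac{\prod_{j=1}^k(\phi(z+j)-\phi(k))}{\prod_{j=1}^{k-1}(\phi(j)-\phi(k))}\,\frac{\Gamma(z+1)}{W_{\phi_{(k)}}(z+1)}
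\end{equation}
are holomorphic on $\Omega:=\{z:\Re(z)>-1+\aphi\}$.

\begin{theorem}\label{thm:main}
Let $\phi$ be a Bernstein function with $\phi(\infty)=\infty$. Then, for every $t>0$ and $\Re(z)>-1+\aphi\ind{\phi(0)=0}$, the variable $I_\phi^z(t)$ is integrable and
\begin{equation}\label{eq:main}
\Ebb{I_\phi^z(t)}=\frac{\Gamma(z+1)}{W_\phi(z+1)}-\sum_{k\geq1}c_k(z)\frac{e^{-\phi(k)t}}{\phi(k)}.
\end{equation}
The series converges absolutely and locally uniformly in $z$. Moreover, on each compact subset of $\Omega$ there is a constant $K$ such that
\begin{equation}\label{eq:bound}
|c_k(z)|\leq K\frac{\phi'(k)}{\phi(k)^{a}},\qquad k\geq1.
\end{equation}
\end{theorem}

\begin{remark}
The identity and the range of $t$ and $z$ are those of \cite[Theorem 2.10]{PSS}, but only the last condition in \eqref{eq:old} is assumed. The bound \eqref{eq:bound} removes the exponential factors from the estimates in \cite[Lemma 3.8]{PSS}.
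\end{remark}

\begin{remark}
Several ideas in the proof come from earlier work. Barker and Savov \cite{BS} also regard \eqref{eq:Gauss} for $\phi+q$ as a Laplace transform in $q$; their inversion of it leads to the infinite convolution. Expanding an infinite product in partial fractions to obtain a series of exponentials is familiar from the theory of meromorphic L\'evy processes \cite{KKP}. Interpolation between consecutive integers by log-convexity is the device behind the Bohr--Mollerup theorem and Wendel's inequality \cite{Wendel}, and it is applied to generalized gamma functions in \cite{Webster,HY}. Here we apply it to the difference quotients of $\phi$. Finally, \eqref{eq:recc} below is the termwise form of the recurrence for the moments in \cite{SV}, and negative exponents are reached by analytic continuation in \cite{PSS} as well.
\end{remark}

The formula of \cite[Corollary 2.16]{PSS} for the negative integer moments now holds in the same generality.

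\begin{corollary}\label{cor:neg}
Let $\phi(\infty)=\infty$, $\phi(0)=0$ and $\aphi<0$. Then, for $t>0$ and every integer $m$ with $1\leq m<1-\aphi$,
\[
\Ebb{I_\phi^{-m}(t)}=\frac1{(m-1)!}\sum_{k\geq0}\phi'(k)e^{-\phi(k)t}\prod_{j=1}^{m-1}(\phi(k)-\phi(-j)).
\]
\end{corollary}

\subsection{Examples and discussion}

For the pure drift $\phi(z)=z$, we have $c_k(z)=(-1)^{k-1}k\binom zk$, and \eqref{eq:main} is the binomial series for $(1-e^{-t})^z$. Unless $z$ is a non-negative integer, $|c_k(z)|$ is of exact order $k^{-a}$, so the order in \eqref{eq:bound} is attained.

The first two conditions in \eqref{eq:old} can fail together. Put $N_m=2^{4^m}$ and $\phi(x)=\sum_{m\geq1}(1-e^{-x/N_m})$, which is an unbounded Bernstein function. At $x_m=2N_m\ln N_m$ the series for $\phi'$ is dominated by its $m$th term, and at $2x_m$ by the next one. This gives $\phi'(x_m)\sim N_m^{-3}$ and $\phi'(2x_m)\sim N_m^{-4}$. Thus $\phi'(x_m)/\phi'(2x_m)\to\infty$ and $x_m^2\phi'(x_m)\to0$, while Theorem \ref{thm:main} still applies.

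In contrast, \eqref{eq:main} fails for every bounded non-constant $\phi$. In that case, Lemma \ref{lem:res} and \eqref{eq:limit} below give $|c_k(1/2)|\leq K\phi'(k)$, and $\sum_{k\geq1}\phi'(k)\leq\phi(\infty)<\infty$. Hence, for $z=1/2$, the right-hand side of \eqref{eq:main} is a Lipschitz function of $t\in(0,\infty)$. The left-hand side is not, because $\mathbb{P}(\xi_t=0)=e^{-\phi(\infty)t}$ implies
\[
e^{-\phi(\infty)t}\sqrt t\leq\mathbb{E}\bigl[I_\phi^{1/2}(t)\bigr]\leq\sqrt t.
\]

\section{Proofs}\label{sec:proofs}

Since $\phi(1),\dots,\phi(n)$ are distinct, we have the partial fraction expansion
\begin{equation}\label{eq:pf}
\prod_{j=1}^n\frac{q+\phi(z+j)}{q+\phi(j)}=1+\sum_{k=1}^n\frac{r_{n,k}(z)}{q+\phi(k)},\qquad
r_{n,k}(z):=\frac{\prod_{j=1}^n(\phi(z+j)-\phi(k))}{\prod_{j=1,\,j\neq k}^n(\phi(j)-\phi(k))}.
\end{equation}
The factors of $r_{n,k}(z)$ with $j\leq k$ form the first fraction in \eqref{eq:c}. Those with $j>k$ form the product $\prod_{i=1}^{n-k}\phi_{(k)}(z+i)/\phi_{(k)}(i)$. Therefore, \eqref{eq:Gauss} for $\phi_{(k)}$ gives
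\begin{equation}\label{eq:limit}
c_k(z)=\Gamma(z+1)\lim_{n\to\infty}(\phi(n)-\phi(k))^{-z}\,r_{n,k}(z),\qquad\Re(z)>0.
\end{equation}
The following estimate allows us to let $n\to\infty$ in \eqref{eq:pf}.

\begin{lemma}\label{lem:res}
Let $\phi$ be a non-constant Bernstein function. For $1\leq k\leq n$ and $0\leq a=\Re(z)\leq1$,
\[
|r_{n,k}(z)|\leq|z|e^{1+2|z|^2}\,\phi'(k)\left(\frac{\phi(n+1)-\phi(k)}{\phi(k+1)-\phi(1)}\right)^a.
\]
\end{lemma}

\begin{proof}
For $\Re(w)>0$, set
\[
D(w):=\int_0^1\phi'\bigl(sk+(1-s)w\bigr)\,ds.
\]
Then $\phi(w)-\phi(k)=(w-k)D(w)$ and $D(k)=\phi'(k)$, so that
\begin{equation}\label{eq:split}
r_{n,k}(z)=z\,\phi'(k)\prod_{j=1,\,j\neq k}^n\Bigl(1+\frac z{j-k}\Bigr)\prod_{j=1}^n\frac{D(j+z)}{D(j)}.
\end{equation}
In the first product we use $|1+w|^2=1+2\Re(w)+|w|^2\leq e^{2\Re(w)+|w|^2}$ and $\sum_{j\neq k}(j-k)^{-2}<4$ to get
\begin{equation}\label{eq:first}
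\prod_{j=1,\,j\neq k}^n\Bigl|1+\frac z{j-k}\Bigr|
\leq\exp\Bigl(a\sum_{i=1}^{n-k}\frac1i-a\sum_{i=1}^{k-1}\frac1i+2|z|^2\Bigr)
\leq e^{1+2|z|^2}\Bigl(\frac{n+1-k}{k}\Bigr)^a.
\end{equation}
By \eqref{eq:Bern}, $\phi'(w)=d+\int_0^\infty e^{-wy}y\,\mu(dy)$. Hence $D(w)=\int_{[0,\infty)}e^{-wy}\rho(dy)$ for a non-zero positive measure $\rho$, and H\"older's inequality yields
\[
|D(j+z)|\leq D(j+a)\leq D(j)^{1-a}D(j+1)^a.
\]
The resulting bound for the second product telescopes:
\begin{equation}\label{eq:second}
\prod_{j=1}^n\frac{|D(j+z)|}{D(j)}\leq\Bigl(\frac{D(n+1)}{D(1)}\Bigr)^a.
\end{equation}
Finally, $(n+1-k)D(n+1)=\phi(n+1)-\phi(k)$ and, as $\phi'$ is non-increasing,
\[
kD(1)\geq k\int_0^1\phi'(sk+1)\,ds=\phi(k+1)-\phi(1).
\]
Inserting \eqref{eq:first} and \eqref{eq:second} in \eqref{eq:split} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the strip $S=\{z:0<\Re(z)\leq1\}$.} For $z\in S$, put
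\[
c_{n,k}(z):=\Gamma(z+1)\phi(n)^{-z}r_{n,k}(z),\qquad 1\leq k\leq n.
\]
Since $\phi(n)\to\infty$, relation \eqref{eq:limit} shows that $c_{n,k}(z)\to c_k(z)$ as $n\to\infty$. We have $\phi(n+1)\leq2\phi(n)$ and $\phi(k+1)-\phi(1)\geq(1-\phi(1)/\phi(2))\phi(k)$, so Lemma \ref{lem:res} gives
\begin{equation}\label{eq:dom}
|c_{n,k}(z)|\leq K\frac{\phi'(k)}{\phi(k)^a},
\end{equation}
with one constant $K$ for all $1\leq k\leq n$ and all $z$ in a given bounded subset of $S$. In particular, \eqref{eq:bound} holds on bounded subsets of $S$.

Fix $q\geq0$, multiply \eqref{eq:pf} by $\Gamma(z+1)\phi(n)^{-z}$, and let $n\to\infty$. The left-hand side tends to $M_{\phi+q}(z)$ by \eqref{eq:Gauss}, because $(\phi(n)+q)/\phi(n)\to1$. On the right, the first term tends to $0$, and \eqref{eq:dom} and \eqref{eq:sum} justify dominated convergence in the sum. Thus
\begin{equation}\label{eq:ML}
M_{\phi+q}(z)=\sum_{k\geq1}\frac{c_k(z)}{q+\phi(k)},\qquad\text{where}\qquad\sum_{k\geq1}\frac{|c_k(z)|}{\phi(k)}<\infty.
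\end{equation}
Killing $\xi$ at an independent exponential time of rate $q>0$ changes its exponent to $\phi+q$. Hence, by \eqref{eq:Gauss}, \eqref{eq:ML} and Fubini's theorem,
\[
\int_0^\infty qe^{-qt}\,\Ebb{I_\phi^z(t)}dt=\Ebb{I^z_{\phi+q}}
=\int_0^\infty qe^{-qt}\sum_{k\geq1}\frac{c_k(z)}{\phi(k)}\bigl(1-e^{-\phi(k)t}\bigr)\,dt.
\]
Both $\mathbb{E}[I_\phi^z(t)]$ and the last series are bounded continuous functions of $t$, so they coincide by the uniqueness of Laplace transforms. Since $\sum_{k\geq1}c_k(z)/\phi(k)=M_\phi(z)$ by \eqref{eq:ML} with $q=0$, this proves \eqref{eq:main} for $z\in S$.

\emph{Step 2: the bound \eqref{eq:bound} on $\Omega$.} From \eqref{eq:c} and the recurrence \eqref{eq:recM} for $\phi_{(k)}$, we get
\begin{equation}\label{eq:recc}
z\,c_k(z-1)=(\phi(z)-\phi(k))\,c_k(z),\qquad z-1\in\Omega.
\end{equation}
We have to show that the holomorphic functions $v_k(z):=c_k(z)\phi(k)^z/\phi'(k)$ are bounded on compact subsets of $\Omega$, uniformly in $k$. By \eqref{eq:recc},
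\[
z\,v_k(z-1)=\Bigl(\frac{\phi(z)}{\phi(k)}-1\Bigr)v_k(z),
\]
and the factor in parentheses tends to $-1$ locally uniformly as $k\to\infty$. So, if $B$ has compact closure in $\Omega\setminus\mathbb{Z}$, the sequence $(v_k)$ is uniformly bounded on $B$ if and only if it is uniformly bounded on $B+1$. Every compact subset of $\Omega\setminus\mathbb{Z}$ is a finite union of integer translates of bounded subsets of $S$, and therefore Step 1 gives the bound on it. The maximum modulus principle, applied on a small circle around each integer in $\Omega$, extends the bound to all compact subsets of $\Omega$.

\emph{Step 3: analytic continuation.} Fix $t>0$. By \eqref{eq:bound}, the $k$th term of the series in \eqref{eq:main} is $O(\phi'(k)/\phi(k)^2)$, locally uniformly on $\Omega$. By \eqref{eq:sum}, the series converges absolutely and locally uniformly. The right-hand side of \eqref{eq:main} is therefore holomorphic on $\Re(z)>-1+\aphi\ind{\phi(0)=0}$. It agrees with $\mathbb{E}[I_\phi^z(t)]$ on $S$, and hence on $\Re(z)>0$. As $0<I_\phi(t)\leq t$ almost surely, (L) completes the proof.
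\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neg}]
Dividing \eqref{eq:recM} by $z$ and letting $z\to0$ gives $M_\phi(-1)=\phi'(0)$ and $M_{\phi_{(k)}}(-1)=\phi'(k)$. Hence $c_k(-1)=-\phi(k)\phi'(k)$ by \eqref{eq:c}. Applying \eqref{eq:recM} and \eqref{eq:recc} at $z=-1,\dots,-(m-1)$, we obtain
\[
M_\phi(-m)=\phi'(0)\prod_{j=1}^{m-1}\frac{-\phi(-j)}{j},\qquad
-\frac{c_k(-m)}{\phi(k)}=\phi'(k)\prod_{j=1}^{m-1}\frac{\phi(k)-\phi(-j)}{j}.
\]
It remains to substitute these values in \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A. Barker and M. Savov. Bivariate Bernstein-gamma functions and moments of exponential functionals of subordinators. \emph{Stochastic Process. Appl.}, 131:454--497, 2021. arXiv:1907.07966.

\bibitem{BY} J. Bertoin and M. Yor. Exponential functionals of L\'evy processes. \emph{Probab. Surv.}, 2:191--212, 2005.

\bibitem{HY} F. Hirsch and M. Yor. On the Mellin transforms of the perpetuity and the remainder variables associated to a subordinator. \emph{Bernoulli}, 19:1350--1377, 2013. arXiv:1309.7801.

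\bibitem{KKP} A. Kuznetsov, A. E. Kyprianou and J. C. Pardo. Meromorphic L\'evy processes and their fluctuation identities. \emph{Ann. Appl. Probab.}, 22:1101--1135, 2012.

\bibitem{MS} M. Minchev and M. Savov. Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114, 2025.

\bibitem{PSS} Z. Palmowski, H. Sariev and M. Savov. Moments of exponential functionals of L\'evy processes on a deterministic horizon -- identities and explicit expressions. arXiv:2303.02977, 2023.

\bibitem{PS} P. Patie and M. Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.}, 23, paper no. 75, 2018. arXiv:1604.05960.

\bibitem{SV} P. Salminen and L. Vostrikova. On exponential functionals of processes with independent increments. \emph{Theory Probab. Appl.}, 63:267--291, 2018.

\bibitem{Webster} R. Webster. Log-convex solutions to the functional equation $f(x+1)=g(x)f(x)$: $\Gamma$-type functions. \emph{J. Math. Anal. Appl.}, 209:605--623, 1997.

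\bibitem{Wendel} J. G. Wendel. Note on the gamma function. \emph{Amer. Math. Monthly}, 55:563--564, 1948.

\bibitem{Widder} D. V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.

\end{thebibliography}
\end{document}
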